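\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SLL}{{\rm SL}_x(2,\mathbb R)\otimes{\rm SL}_y(2,\mathbb R)}
\newcommand{\VIR}{{\rm VIR}(x)\otimes{\rm VIR}(y)}
\DeclareMathOperator{\sign}{sign}

\title{Invariant and Linearizable Discretizations of the Liouville Equation\\ of Arbitrary Order and their Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p\ge2$ we construct an explicit difference scheme of order $p$ for the hyperbolic Liouville equation that combines three structures. It is linearizable, it has the group $\SLL$ as point symmetries, and it has the entire infinite-dimensional symmetry group as generalized symmetries. We prove stability with respect to starting values and convergence with order $p$ for the Goursat problem, also for solutions with lines of zeroes. The third-order scheme uses nine values of the solution. A second nine-point scheme, whose continuous limit is a differential consequence of the Liouville equation, is exact and has the entire group as point symmetries. It is the only exact scheme on nine or fewer points. Finally, we prove that the known invariant four-point schemes converge with order two, and that their relative error at a line of zeroes is of exact order $h^2\log(1/h)$.
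\end{abstract}

\section{Introduction}

Symmetry preserving discretization replaces a differential equation by a difference equation and a lattice on which the original symmetry group still acts \cite{BV,Dor,LW}. The subject has an analytical side, which asks how much structure a difference system can inherit. It also has a numerical side, which asks whether this structure is compatible with accuracy and stability. For finite-dimensional groups there are systematic constructions. Much less is known for infinite-dimensional ones.

The standard test case is the Liouville equation $z_{xy}=e^z$. We use its algebraic form
\begin{equation}\label{L}
uu_{xy}-u_xu_y=u^3,\qquad u=e^z,
\end{equation}
in which $u$ is also allowed to change sign. Liouville \cite{Liou} found the solutions
\begin{equation}\label{Lsol}
u=\frac{2\phi_x\phi_y}{\phi^2},\qquad \phi_{xy}=0 .
\end{equation}
Equation \eqref{L} is invariant under the transformations
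\begin{equation}\label{group}
\tilde x=F(x),\qquad \tilde y=G(y),\qquad \tilde u=\frac{u}{F'(x)G'(y)},\qquad F',G'>0 .
\end{equation}
This group is denoted by $\VIR$. Fractional linear $F$ and $G$ give the subgroup $\SLL$.

Three structure preserving discretizations of \eqref{L} have been compared in the literature. That of Adler and Startsev \cite{AS} is linearizable and is related to Hirota's equations \cite{Hir}, see \cite{GLS}. That of Rebelo and Valiquette \cite{RV} retains the entire group \eqref{group} as generalized symmetries. That of Levi, Martina and Winternitz \cite{LMW1} retains $\SLL$ as point symmetries; the elliptic equation is treated in \cite{LMW3}. All three use four points. In the numerical tests of \cite{LMW2} they converged with order one or two. The same article constructed a more accurate invariant approximation on a nine-point stencil and found it to be unstable, in particular at lines of zeroes. It concluded that a discretization must select one of the features of the equation. General first-order convergence theorems for discrete Goursat problems are given in \cite{BMS}. We know of no earlier convergence proof for an invariant scheme across lines of zeroes.

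The purpose of this article is to show that no such selection is needed. Our main result (Theorems \ref{T1} and \ref{T2}) is that all three features can be kept in a single stable scheme, of any prescribed order.

We rely on an observation of Volkov, see \cite{FKV} and \cite[Section 2.1]{Kas}: cross-ratios of the functions in Liouville's formula satisfy the discrete Liouville equation exactly. What we add is the passage from these cross-ratios to closed equations for the point values of $u$, and the analysis of those equations.

In Section \ref{S2} we recall the formulas that we need. In Section \ref{S3} we construct the schemes of order $p$ and prove their convergence. Section \ref{S4} presents the exact nine-point scheme and its uniqueness. Section \ref{S5} determines the error of the invariant four-point schemes. Conclusions are drawn in Section \ref{S6}.

\section{Solutions with zeroes and the Adler--Startsev equation}\label{S2}

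On $\mathcal D=[0,L_1]\times[0,L_2]$ we consider the Goursat problem
\[
u(x,0)=f(x),\qquad u(0,y)=f(0)g(y),\qquad f(0)\ne0,\quad g(0)=1 .
\]
By its solution we mean
\begin{equation}\label{sol}
u=\frac{f(x)g(y)}{\tau^2}=-2(\log\tau)_{xy},\qquad \tau=1-\tfrac12P(x)Q(y),\qquad P=\int_0^xf,\quad Q=\int_0^yg .
\end{equation}
This is \eqref{Lsol} with $\phi=P-2/Q$. The expression $P'Q'/\tau^2$ solves \eqref{L} for arbitrary $P$ and $Q$. The zeroes of $f$ and $g$ produce vertical and horizontal lines of zeroes of $u$.

We assume throughout that $f,g\in C^p$, $p\ge2$, and that $\tau>0$ on $\mathcal D$, so that the solution has no pole there. After extending $f$ and $g$, the same holds on a slightly larger rectangle. The constants in our estimates do not depend on the steps or on the lattice point.

All lattices are orthogonal, $x_{m,n}=x_m$ and $y_{m,n}=y_n$, with increasing $x_m$ and $y_n$. This condition is invariant under \eqref{group}. When $(m,n)$ is fixed we write $v_{ij}$ for $v_{m+i,n+j}$, and we put
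\[
\square v=v_{11}-v_{10}-v_{01}+v_{00},\qquad \Delta P_m=P_{m+1}-P_m .
\]

The Adler--Startsev equation is
\begin{equation}\label{AS}
a_{11}a_{00}(1+a_{10})(1+a_{01})=a_{10}a_{01}.
\end{equation}
Its general solution is known \cite{AS}. We need it in a form adapted to boundary values.

\begin{lemma}\label{L1}
{\rm(i)} For any sequences $P_m$, $Q_n$ with $\tau_{m,n}=1-\frac12P_mQ_n\neq0$, equation \eqref{AS} is solved by
\begin{equation}\label{atau}
a_{m,n}=\frac{\tau_{m,n}\tau_{m+1,n+1}}{\tau_{m+1,n}\tau_{m,n+1}}-1=-\frac{\Delta P_m\,\Delta Q_n}{2\tau_{m+1,n}\tau_{m,n+1}} .
\end{equation}

{\rm(ii)} Let $a_{m,0}$ and $a_{0,n}$ be given, with $a_{0,0}\ne0$. Put
\begin{equation}\label{RS}
R_m=\prod_{i<m}(1+a_{i,0}),\qquad S_n=\prod_{j<n}(1+a_{0,j}),\qquad \tau_{m,n}=1+\frac{(R_m-1)(S_n-1)}{a_{0,0}} .
\end{equation}
If no $\tau_{m,n}$ vanishes, then \eqref{atau} takes the given boundary values and reads
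\begin{equation}\label{aG}
a_{m,n}=\frac{a_{m,0}\,a_{0,n}}{a_{0,0}}\,\frac{R_mS_n}{\tau_{m+1,n}\tau_{m,n+1}} .
\end{equation}
Every solution of \eqref{AS} that avoids the values $0$ and $-1$ has this form.
\end{lemma}

\begin{proof}
The two expressions in \eqref{atau} agree because $\tau_{00}\tau_{11}-\tau_{10}\tau_{01}=-\frac12\Delta P\Delta Q$. Use the second expression for $a$ and the first for $1+a$. Both sides of \eqref{AS} then equal
\[
\frac{\Delta P_m\Delta P_{m+1}\Delta Q_n\Delta Q_{n+1}}{4\tau_{20}\tau_{11}^2\tau_{02}} .
\]
In (ii) we have $\tau_{m,0}=\tau_{0,n}=1$, $\tau_{m,1}=R_m$ and $\tau_{1,n}=S_n$, which gives the boundary values. Formula \eqref{aG} follows from $\Delta R_m=a_{m,0}R_m$ and $\Delta S_n=a_{0,n}S_n$.

The last assertion follows by induction on $m+n$. The computation in (i) does not involve $\tau_{22}$, so \eqref{AS} forces the new value of $a$ to be given by \eqref{aG}. The condition $1+a\ne0$ then shows that the new value of $\tau$ is nonzero.
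\end{proof}

If some $a_{m,0}$ or $a_{0,n}$ vanishes, the recursion \eqref{AS} meets an expression $0/0$, whereas \eqref{aG} remains continuous. In this case we define the solution by continuity in the data, as is done for lines of zeroes in \cite[Section 2]{LMW2}.

Formula \eqref{atau} does not change when $\tau_{m,n}$ is multiplied by a function of $m$ or of $n$. For a generic constant $t$,
\begin{equation}\label{b}
\tau_{m,n}=(P_m-t)\bigl(1-\tfrac12tQ_n\bigr)b_{m,n},\qquad b_{m,n}=\frac1{P_m-t}-\frac{Q_n}{2-tQ_n},\qquad \square b=0 .
\end{equation}
Thus \eqref{AS} is linearized by $1+a=b_{00}b_{11}/(b_{10}b_{01})$. Conversely, this substitution turns every nonvanishing solution of $\square b=0$ into a solution of \eqref{AS} \cite{AS}.

The next lemma is Volkov's observation, written in terms of cell integrals.

\begin{lemma}\label{L2}
Let $u$ be the solution \eqref{sol} and let $\xi_m$, $\eta_n$ be increasing sequences. Put
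\begin{equation}\label{Vstar}
V^*_{m,n}=\int_{\xi_m}^{\xi_{m+1}}\!\!\int_{\eta_n}^{\eta_{n+1}}u\,dy\,dx,\qquad a^*_{m,n}=e^{-V^*_{m,n}/2}-1 .
\end{equation}
Then $a^*$ solves \eqref{AS}. If $a^*_{0,0}\neq0$, the function $\tau^*$ constructed from $a^*$ by \eqref{RS} is
\begin{equation}\label{taustar}
\tau^*_{m,n}=\exp\Bigl(-\tfrac12\int_{\xi_0}^{\xi_m}\!\!\int_{\eta_0}^{\eta_n}u\,dy\,dx\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $u=-2(\log\tau)_{xy}$, the function $a^*$ is \eqref{atau} with $P_m=P(\xi_m)$ and $Q_n=Q(\eta_n)$. For the same reason the right-hand side of \eqref{taustar} equals
\[
1-\frac{(P_m-P_0)(Q_n-Q_0)}{2\,\tau(\xi_m,\eta_0)\,\tau(\xi_0,\eta_n)} .
\]
This is $1$ plus the product of a function of $m$ and a function of $n$. It equals $R^*_m$ for $n=1$ and $S^*_n$ for $m=1$. These properties determine \eqref{RS}.
\end{proof}

\section{Invariant and linearizable discretizations of arbitrary order}\label{S3}

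By Lemma \ref{L2}, an approximation of the cell integrals by point values turns \eqref{AS} into a scheme for $u$. The approximation has to meet three requirements.
\begin{enumerate}
\item It must be invariant under $\SLL$.
\item It must have order $p$.
\item The point values must be recoverable from it in a stable way.
\end{enumerate}

\subsection{Lattice factors and weights}

To meet the first requirement we replace the step $x_{m+1}-x_m$ by the factor $\mu_m$ defined by
\begin{equation}\label{mu}
\frac1{\mu_m}=\sum_{j=1}^p\frac{j\,\ell_j}{x_{m+j}-x_m},\qquad \ell_j=(-1)^{j-1}\binom pj .
\end{equation}
The factor $\nu_n$ is defined in the same way from the $y_n$. The coordinates are prescribed for $p$ indices beyond the last lattice line, and we consider lattices on which these factors are finite.

We call a lattice \emph{smooth} if $x_m=\Phi(mh)$ and $y_n=\Psi(nk)$, where $\Phi$, $\Psi$ are fixed smooth functions with positive derivatives and $\Phi(0)=\Psi(0)=0$.

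\begin{lemma}\label{L3}
On the uniform lattice $x_m=mh$ we have $\mu_m=h$. On a smooth lattice $\mu_m=h\Phi'(mh)(1+O(h^p))$. If $F$ is fractional linear, the factors of the lattice $F(x_m)$ are $\tilde\mu_m=F'(x_m)\mu_m$.
\end{lemma}

\begin{proof}
The numbers $\ell_j$ satisfy $\sum\ell_j=1$ and $\sum\ell_jj^r=0$ for $1\le r<p$. This gives the first claim. The function $\Gamma(t)=t/(\Phi(mh+t)-\Phi(mh))$ is smooth, so
\[
h/\mu_m=\sum\ell_j\Gamma(jh)=\Gamma(0)+O(h^p),\qquad \Gamma(0)=1/\Phi'(mh).
\]
Finally let $F=(c_1x+c_2)/(c_3x+c_4)$ with $c_1c_4-c_2c_3=1$, and put $d=c_3x_m+c_4$. Then $F'(x_m)=d^{-2}$ and
\[
\frac1{F(x_{m+j})-F(x_m)}=\frac{d^2}{x_{m+j}-x_m}+c_3d .
\]
The last term drops out of \eqref{mu} because $\sum j\ell_j=0$.
\end{proof}

For the other two requirements we call real weights $\sigma_0,\dots,\sigma_q$ \emph{admissible of order $p$} if, for some real $s$,
\begin{gather}
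\sum_{j=0}^q\sigma_j\,v(s-j)=\int_{-1/2}^{1/2}v(t)\,dt\quad\text{for all polynomials $v$ of degree less than $p$},\label{order}\\
\sigma(z):=\sum_{j=0}^q\sigma_jz^j\ne0\quad\text{for } |z|\le1 .\label{root}
\end{gather}
Root conditions such as \eqref{root} are familiar from multistep methods for Volterra equations of the first kind \cite{HMT}. The first examples are
\begin{center}
\begin{tabular}{c|c|c|c}
$p$&$q$&$s$&$\sigma_0,\dots,\sigma_q$\\ \hline
$2$&$0$&$0$&$1$\\[2pt]
$3$&$1$&$\frac12-\frac1{\sqrt6}$&$\frac12+\frac1{\sqrt6},\ \ \frac12-\frac1{\sqrt6}$\\[4pt]
$4$&$2$&$1-\frac{\sqrt3}2$&$\frac5{12}+\frac{\sqrt3}4,\ \ \frac16,\ \ \frac5{12}-\frac{\sqrt3}4$
\end{tabular}
\end{center}
In each row the first $p$ moments $\sum\sigma_j(s-j)^r$ agree with $1,0,\frac1{12},0$, which is \eqref{order}. Condition \eqref{root} holds because $\sigma_0>\sum_{j>0}|\sigma_j|$.

\begin{lemma}\label{L4}
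Admissible weights exist for every $p$.
\end{lemma}

\begin{proof}
Take $s=0$ and put $z=e^{-\theta}$. The function $H(z)=\sinh(\theta/2)/(\theta/2)$ is analytic near $z=1$, with $H(1)=1$. Expansion in powers of $\theta$ shows that \eqref{order} is equivalent to $\sigma(z)=H(z)+O((z-1)^p)$.

For a positive integer $K$, let $\pi_K$ be the Taylor polynomial of degree $p-1$ of $H^{1/K}$ at $z=1$. The coefficients of $\pi_K-1$ tend to zero as $K\to\infty$. Hence $\pi_K$ has no zero in $|z|\le1$ for large $K$, and $\sigma=\pi_K^K$ satisfies both conditions.
\end{proof}

\subsection{The scheme and its structure}

Fix admissible weights of order $p$ and put
\begin{equation}\label{UV}
U_{m,n}=\mu_m\nu_nu_{m,n},\qquad V_{m,n}=\sum_{i,j=0}^q\sigma_i\sigma_jU_{m-i,n-j}.
\end{equation}
Our discrete Liouville equation is
\begin{equation}\label{scheme}
\boxed{\ \sinh\frac{V_{11}}4\,\sinh\frac{V_{00}}4=\sinh\frac{V_{10}}4\,\sinh\frac{V_{01}}4\,\exp\frac{V_{00}+V_{10}+V_{01}+V_{11}}4\ }
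\end{equation}
It is a scalar equation for $(q+2)^2$ values of $u$. For $p=3$ these form a $3\times3$ block.

\begin{theorem}\label{T1}
The scheme \eqref{UV}, \eqref{scheme} has the following properties.
\begin{enumerate}
\item[{\rm(a)}] On smooth lattices its continuous limit is the Liouville equation \eqref{L}.
\item[{\rm(b)}] The entire group $\VIR$ acts on it by the generalized symmetries
\begin{equation}\label{gen}
\tilde x_m=F(x_m),\qquad \tilde y_n=G(y_n),\qquad \tilde u_{m,n}=\frac{\mu_m\nu_n}{\tilde\mu_m\tilde\nu_n}\,u_{m,n}.
\end{equation}
On smooth lattices these agree with \eqref{group} up to a factor $1+O(h^p+k^p)$ in $\tilde u$.
\item[{\rm(c)}] For the subgroup $\SLL$ the transformations \eqref{gen} are exactly the point transformations \eqref{group}.
\item[{\rm(d)}] It is explicit and linearizable. Its solutions with nonvanishing $V$ are obtained by solving in succession the two linear equations
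\begin{equation}\label{lin}
\square b=0,\qquad \sum_{i,j=0}^q\sigma_i\sigma_jU_{m-i,n-j}=-2\log\frac{b_{m,n}b_{m+1,n+1}}{b_{m+1,n}b_{m,n+1}} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Sample an arbitrary smooth function $u$ and put $\hat u=u(\Phi,\Psi)\Phi'\Psi'$. Then $4\sinh(V/4)=hk\,v$, where $v$ is smooth in the computational coordinates $\hat x=mh$, $\hat y=nk$ and in $h$, $k$. By Lemma \ref{L3} and $\sum\sigma_j=1$, it reduces to $\hat u$ at $h=k=0$. The difference of the two sides of \eqref{scheme}, multiplied by $16/(hk)^3$, is
\[
\frac{v_{11}v_{00}-v_{10}v_{01}}{hk}-v_{10}v_{01}\frac{e^{hk(\hat u+o(1))}-1}{hk}.
\]
It tends to $\hat u\hat u_{\hat x\hat y}-\hat u_{\hat x}\hat u_{\hat y}-\hat u^3=(\Phi'\Psi')^3(uu_{xy}-u_xu_y-u^3)$.

(b) The transformations \eqref{gen} compose in the same way as the pairs $(F,G)$. They involve finitely many neighbouring lattice points and leave every $U_{m,n}$ fixed. The estimate follows from Lemma \ref{L3}, applied to $\Phi$ and $F\circ\Phi$, and to $\Psi$ and $G\circ\Psi$.

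(c) This is the last assertion of Lemma \ref{L3}.

(d) Put $a=e^{-V/2}-1=-2e^{-V/4}\sinh(V/4)$. Substitution shows that \eqref{scheme} is equivalent to \eqref{AS}. One step of the scheme is therefore
\[
a_{11}=\frac{a_{10}a_{01}}{a_{00}(1+a_{10})(1+a_{01})},\qquad V_{11}=-2\log(1+a_{11}).
\]
After this, \eqref{UV} gives $U_{11}$, whose coefficient $\sigma_0^2$ is nonzero by \eqref{root}. The equations \eqref{lin} follow from Lemma \ref{L1} and \eqref{b}.
\end{proof}

The idea of discretizing the group action as in \eqref{gen} is due to Rebelo and Valiquette \cite{RV}, who use the steps in place of $\mu_m$ and $\nu_n$. The choice \eqref{mu} is what gives order $p$ in (b) and point symmetries in (c).

\subsection{Stability and convergence}

The \emph{starting values} of the scheme are the $u_{m,n}$ with $m\le q$ or $n\le q$. They need not satisfy any compatibility condition.

\begin{theorem}\label{T2}
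Consider a smooth lattice on $\mathcal D$. Let the starting values differ from those of the solution \eqref{sol} by at most $\delta$. For sufficiently small $\delta$, $h$ and $k$, the scheme \eqref{scheme} determines $u_{m,n}$ on the entire lattice, and
\begin{equation}\label{conv}
\max_{m,n}|u_{m,n}-u(x_m,y_n)|\le C(\delta+h^p+k^p).
\end{equation}
There is no restriction on the ratio $h/k$, or on the number, multiplicity and position of the lines of zeroes. Starting values with $\delta=O(h^p+k^p)$ can be computed from the lattice values of the Goursat data by a formula invariant under \eqref{gen}.
\end{theorem}

\begin{proof}
The function $\hat u=u(\Phi,\Psi)\Phi'\Psi'$ is again a solution of the form \eqref{sol}. By Lemma \ref{L3}, $U_{m,n}/(hk)=u_{m,n}\Phi'\Psi'(1+O(h^p+k^p))$. It is thus enough to treat the uniform lattice, where $U=hk\,u$. Put $\varepsilon=\delta+h^p+k^p$.

\emph{Step 1: the first row and column of cells.} Take $\xi_m=(m-s-\frac12)h$ and $\eta_n=(n-s-\frac12)k$ in Lemma \ref{L2}. The derivatives $\partial_x^pu$ and $\partial_y^pu$ are bounded. Taylor's formula and \eqref{order}, applied in one variable at a time, give
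\begin{equation}\label{quad}
hk\sum_{i,j=0}^q\sigma_i\sigma_j\,u(x_{m-i},y_{n-j})=V^*_{m,n}+O\bigl(hk(h^p+k^p)\bigr),\qquad m,n\ge q .
\end{equation}
If $m=q$ or $n=q$, then $V_{m,n}$ contains only starting values. On these two lines we therefore have
\[
V-V^*=O(hk\varepsilon),\qquad a-a^*=O(hk\varepsilon),\qquad a^*=O(hk).
\]
Moreover $a^*_{q,q}=-\frac12hk(f(0)+o(1))$. Since $f(0)\neq0$, it follows that $a_{q,q}=a^*_{q,q}(1+O(\varepsilon))$.

\emph{Step 2: all cells.} Apply Lemmas \ref{L1} and \ref{L2} with the origin of the indices moved to $(q,q)$. The quantity $-2\log R_m$ is a sum of $O(1/h)$ values of $V$ on the line $n=q$, and similarly for $S_n$. Hence
\[
R^*_m-1=O(k),\quad R_m-R^*_m=O(k\varepsilon),\qquad S^*_n-1=O(h),\quad S_n-S_n^*=O(h\varepsilon).
\]
Formula \eqref{RS} now gives $\tau_{m,n}=\tau^*_{m,n}+O(\varepsilon)$. By \eqref{taustar}, $\tau^*$ lies between two positive constants, and so does $\tau$ when $\varepsilon$ is small.

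The only small denominator in \eqref{aG} is $a_{q,q}$, which has exact order $hk$. We conclude that $a-a^*=O(hk\varepsilon)$ everywhere. In particular $1+a>0$, so $V$ is defined, and
\begin{equation}\label{Verr}
V_{m,n}-V^*_{m,n}=O(hk\varepsilon),\qquad m,n\ge q .
\end{equation}

\emph{Step 3: point values.} Put $e_{m,n}=u_{m,n}-u(x_m,y_n)$, and $e_{m,n}=0$ if an index is negative. Let
\[
c_{m,n}=\sum_{i,j=0}^q\sigma_i\sigma_je_{m-i,n-j}.
\]
For $m,n\ge q$ we have $c_{m,n}=O(\varepsilon)$ by \eqref{quad} and \eqref{Verr}. For the other indices only starting values occur, so $c_{m,n}=O(\delta)$.

By \eqref{root}, the series $1/\sigma(z)=\sum_{j\ge0}\rho_jz^j$ has radius of convergence greater than $1$. Therefore
\[
|e_{m,n}|=\Bigl|\sum_{i,j\ge0}\rho_i\rho_jc_{m-i,n-j}\Bigr|\le\Bigl(\sum_j|\rho_j|\Bigr)^2\max|c|=O(\varepsilon),
\]
which is \eqref{conv}.

\emph{Step 4: starting values.} On each interval $[i,i+1]$ interpolate the sequence $j\mapsto U_{j,0}$ by a polynomial at $p$ consecutive indices that include $i$ and $i+1$. Let $A_m$ be the integral of this piecewise polynomial from $0$ to $m$. Define $B_n$ from $U_{0,j}$ in the same way. For $m\le q$ or $n\le q$ put
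\[
U_{m,n}=\frac{U_{m,0}U_{0,n}}{U_{0,0}}\Bigl(1-\frac{A_mB_n}{2U_{0,0}}\Bigr)^{-2}.
\]
This formula contains only the invariants $U$. The interpolation error and Lemma \ref{L3} give $A_mB_n/U_{0,0}=P(x_m)Q(y_n)+O(h^p+k^p)$. Comparison with \eqref{sol} gives $\delta=O(h^p+k^p)$.
\end{proof}

Two comments relate this to \cite{LMW2}.

1. The instability of the nine-point scheme at lines of zeroes arises there when a truncation error is divided by a small value of $u$. Here the divisions act on the variable $a$. By \eqref{aG}, each small divisor $a_{00}$ carries a factor $a_{m,0}$ or $a_{0,n}$ that also appears in the numerator. This cancellation is exact for arbitrary starting values, so linearizability is the source of the stability.

2. The instability is thus not forced by the size of the stencil. On a uniform lattice the scheme with $p=3$ uses the same nine points, is stable, and gains one further order.

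\section{An exact nine-point scheme with the entire group as point symmetries}\label{S4}

In Section \ref{S3} the cell integrals were approximated. They can also be expressed exactly through point values, since $\iint u\,dx\,dy=\square\log u$ on a cell where $u>0$. This suggests coupling \eqref{AS} to
\begin{equation}\label{ua}
u_{11}u_{00}(1+a_{00})^2=u_{10}u_{01}.
\end{equation}
For $u>0$ and $1+a>0$ the variable $a$ can be eliminated. With $r_{00}=\sqrt{u_{10}u_{01}/(u_{00}u_{11})}$ we obtain the nine-point equation
\begin{equation}\label{nine}
(r_{00}-1)(r_{11}-1)\,r_{10}r_{01}=(r_{10}-1)(r_{01}-1).
\end{equation}
Put $w=u^{-1/2}$. By the Desnanot--Jacobi identity, the difference of the two sides is $\det(w_{ij})/(w_{20}w_{11}w_{02})$. So \eqref{nine} is equivalent to
\begin{equation}\label{det}
\det\bigl(u_{m+i,n+j}^{-1/2}\bigr)_{i,j=0}^2=0 .
\end{equation}
The rational system \eqref{AS}, \eqref{ua} is explicit and also covers solutions that change sign.

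\begin{theorem}\label{T3}
On any orthogonal lattice the system \eqref{AS}, \eqref{ua} has the following properties.
\begin{enumerate}
\item[{\rm(a)}] It is invariant under all point transformations \eqref{group}, with $\tilde a=a$.
\item[{\rm(b)}] It is exact. The lattice values of every solution \eqref{sol} satisfy it, with $a=a^*$.
\item[{\rm(c)}] It is linearizable. Its solutions with $u\neq0$ and $a\ne0,-1$ are given by \eqref{RS}, \eqref{aG} and
\begin{equation}\label{ugen}
u_{m,n}=\frac{u_{m,0}u_{0,n}}{u_{0,0}\,\tau_{m,n}^2}.
\end{equation}
\item[{\rm(d)}] Let $x_0=y_0=0$. Let $\tilde P_m$, $\tilde Q_n$ approximate $P(x_m)$, $Q(y_n)$ with error at most $\delta$, where $\tilde P_0=\tilde Q_0=0$. Take $u_{m,0}$, $u_{0,n}$ from the Goursat data, and $a_{m,0}$, $a_{0,n}$ from \eqref{atau} with these sequences. Then, for small $\delta$,
\[
|u_{m,n}-u(x_m,y_n)|\le C\delta\,|u(x_m,y_n)|,
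\]
where $C$ does not depend on the lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Under \eqref{group} the products $u_{11}u_{00}$ and $u_{10}u_{01}$ acquire the same factor, and the coordinates do not appear in the system.

(b) Apply Lemma \ref{L2} with $\xi_m=x_m$ and $\eta_n=y_n$. Equation \eqref{ua} follows from $u=fg/\tau^2$ and the first expression in \eqref{atau}.

(c) By Lemma \ref{L1}, equation \eqref{ua} says that $v=u\tau^2$ satisfies $v_{11}v_{00}=v_{10}v_{01}$. Since $\tau=1$ on the axes, this is \eqref{ugen}. The linearization is \eqref{b}.

(d) By (c), and by continuity when the data contain zeroes, $u_{m,n}=f(x_m)g(y_n)(1-\frac12\tilde P_m\tilde Q_n)^{-2}$. It remains to compare with \eqref{sol} and use $\min_{\mathcal D}\tau>0$.
\end{proof}

The only error is thus that of two quadratures along the boundary. It is uniformly small in the \emph{relative} sense, even at lines of zeroes. We next show that no smaller stencil, of any shape, carries an exact scheme.

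\begin{theorem}\label{T4}
Let $\mathcal S$ be a set of at most nine points of $\mathcal D$, and let $u$ be a positive solution \eqref{sol}. Consider vectors of values on $\mathcal S$ that are sufficiently close to $u|_{\mathcal S}$.

If $\mathcal S$ is not the product of three abscissae and three ordinates, every such vector is the restriction of a solution. If it is such a product, the restrictions of solutions are precisely the vectors satisfying \eqref{det}.

Consequently a smooth relation on $\mathcal S$ that holds for all solutions is locally trivial in the first case, and locally a multiple of \eqref{det} in the second.
\end{theorem}

\begin{proof}
We have $w=u^{-1/2}=\alpha(x)\cdot\beta(y)$, where
\[
\alpha=(1,P)/\sqrt{P'},\qquad \beta=(1,-Q/2)/\sqrt{Q'} .
\]
Let $\alpha_i$ and $\beta_j$ be the values of these vectors at the distinct abscissae and ordinates of $\mathcal S$. Since $P$ and $Q$ are strictly increasing, any two of the $\alpha_i$ are linearly independent, and so are any two of the $\beta_j$. Every small perturbation of the $\alpha_i$ and $\beta_j$ is produced by a small smooth perturbation of $P$ and $Q$, and hence by a solution.

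Form the bipartite graph whose vertices are the abscissae and ordinates and whose edges are the points of $\mathcal S$. Suppose that every subgraph has a vertex of degree at most two. Then the vertices can be ordered so that each is joined to at most two earlier ones. Assign each edge to its later vertex. The Jacobian matrix of the map $(\alpha_i,\beta_j)\mapsto(\alpha_i\cdot\beta_j)_{\mathcal S}$ is then block triangular. Each diagonal block has at most two rows, and these are independent. The map is therefore a submersion, and all nearby vectors are attained.

Otherwise some subgraph has all degrees at least three. It has at least three vertices on each side and hence at least nine edges. So it is the complete graph $K_{3,3}$, and $\mathcal S$ is a product. The matrix $(\alpha_i\cdot\beta_j)$ has rank two, which gives \eqref{det}. By the previous paragraph, eight of its entries can be varied freely. The ninth is determined by \eqref{det}, because its cofactor is nonzero.

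This also shows that the determinant has nonzero gradient, and the last assertion follows from Hadamard's lemma.
\end{proof}

Theorem \ref{T3} does not contradict the negative results of \cite{LMW1,LMW2,RV}, for the following reasons.

1. Those results concern schemes whose continuous limit is \eqref{L} itself. As Rebelo and Valiquette \cite[Section 1]{RV} observed, the joint invariants of the full group are homogeneous of degree zero in $u$. Indeed, a map $F$ with $F(x_m)=x_m$ and $F'(x_m)=1/\lambda$ acts on the lattice as $u\mapsto\lambda u$, which is not a symmetry of \eqref{L}.

2. The limit of \eqref{nine} is a differential consequence of \eqref{L}. Here $V=-2\log r=\square\log u$, so $V/(hk)\to v=(\log u)_{xy}$ on a uniform lattice. As in Theorem \ref{T1}(a), the function $v$ satisfies the Liouville equation in the limit. Where $v\ne0$ this reads
\[
(\log|I|)_{xy}=0,\qquad I=\frac{uu_{xy}-u_xu_y}{u^3}.
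\]
Thus $I$ is a product of a function of $x$ and a function of $y$. If $I=1$ on the two boundary lines, then $I=1$ everywhere. The values $a_{m,0}$ and $a_{0,n}$ supply exactly this boundary information.

\section{Accuracy of the invariant four-point schemes}\label{S5}

On an orthogonal four-point stencil the invariants of $\SLL$ are $J_1=h^2k^2u_{10}u_{01}$ and $J_2=h^2k^2u_{00}u_{11}$ \cite{LMW1}. On the uniform lattice $x_m=mh$, $y_n=nk$ we consider all explicit schemes of the form
\begin{equation}\label{four}
\frac{J_2}{J_1}=1+\omega|J_1|^{1/2}+O(J_1).
\end{equation}
The remainder is assumed to be uniform for small $J_1$. The number $\omega$ is the common sign of $u_{00}$, $u_{10}$, $u_{01}$ if these signs agree. Otherwise it is any number in $[-1,1]$.

This class contains the one-parameter family of \cite{LMW1,LMW2},
\[
u_{11}=\frac{u_{10}u_{01}}{u_{00}}\,\frac{1+c\,\omega|J_1|^{1/2}}{1+(c-1)\,\omega|J_1|^{1/2}} .
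\]
In \cite{LMW2} the sign is written as $\sign(u_{10}u_{01})$. That equals $+1$ where $u<0$ and would give $|u|^3$ in place of $u^3$ in the limit, so we use the common sign.

For a function $f$ with simple zeroes $x_*$ in $[0,L_1]$ put
\[
\Lambda_f(x;h)=\sum_{x_*}f'(x_*)\log\frac1{|x-x_*|+h},
\]
and define $\Lambda_g(y;k)$ in the same way.

\begin{theorem}\label{T5}
Let $f,g\in C^2$ have only simple zeroes, none of them at a lattice point. For every scheme \eqref{four} with exact Goursat data, and for small $h$ and $k$,
\begin{equation}\label{log}
\frac{u_{m,n}}{u(x_m,y_n)}=1+\frac{h^2Q(y_n)\Lambda_f(x_m;h)+k^2P(x_m)\Lambda_g(y_n;k)}{8\,\tau(x_m,y_n)}+O(h^2+k^2).
\end{equation}
\end{theorem}

\begin{proof}
Write $f_m=f(x_m)$ and put
\[
\bar f_m=\sign(f_m)\sqrt{|f_mf_{m+1}|},\qquad \tilde P_m=h\sum_{i<m}\bar f_i .
\]
Define $g_n$, $\bar g_n$ and $\tilde Q_n$ in the same way.

\emph{Step 1: the geometric mean rule.} We claim that
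\begin{equation}\label{gm}
\tilde P_m=P(x_m)+\tfrac18h^2\Lambda_f(x_m;h)+O(h^2).
\end{equation}
The trapezoidal rule has error $O(h^2)$. It is therefore enough to estimate $h\sum_{i<m}D_i$, where $D_i=\frac12(f_i+f_{i+1})-\bar f_i$. If $f_if_{i+1}>0$, then
\[
D_i=\sign(f_i)\,\frac{(f_{i+1}-f_i)^2}{2\bigl(\sqrt{|f_i|}+\sqrt{|f_{i+1}|}\bigr)^2}.
\]
Fix a small $d>0$, and for a zero $x_*$ put $t_i=x_i-x_*$. Points farther than $d$ from all zeroes have $D_i=O(h^2)$. The boundedly many points with $|t_i|<2h$ have $D_i=O(h)$. Both groups contribute $O(h^2)$ to $h\sum D_i$.

For $2h\le|t_i|\le d$ we have $f_{i+1}-f_i=hf'(x_*)(1+O(|t_i|))$. Both $f_i$ and $f_{i+1}$ equal $f'(x_*)t_i(1+O(|t_i|+h/|t_i|))$. Hence
\[
D_i=\frac{h^2f'(x_*)}{8t_i}+O\Bigl(h^2+\frac{h^3}{t_i^2}\Bigr).
\]
The remainders again contribute $O(h^2)$. Comparison with the integral of $1/t$ on each side of $x_*$ gives
\[
\sum_{i<m,\ 2h\le|t_i|\le d}\frac h{t_i}=\log(|x_m-x_*|+h)+O(1).
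\]
Summing over the zeroes proves \eqref{gm}. The same formula holds for $\tilde Q_n$.

\emph{Step 2: comparison with an explicit solution.} By Step 1, $\tilde\zeta_{m,n}=-2\log(1-\frac12\tilde P_m\tilde Q_n)$ is defined and bounded. By \eqref{atau},
\[
\square\tilde\zeta=hk\,\bar f_m\bar g_n\,e^{(\tilde\zeta_{10}+\tilde\zeta_{01})/2}+O(h^2k^2).
\]
Write the solution of \eqref{four} as $u_{m,n}=f_mg_ne^{\zeta_{m,n}}$. If the earlier values of $\zeta$ are bounded, the next one is defined and
\[
\square\zeta=hk\,\omega\,|\bar f_m\bar g_n|\,e^{(\zeta_{10}+\zeta_{01})/2}+O(h^2k^2).
\]
Here $\omega|\bar f_m\bar g_n|=\bar f_m\bar g_n$, except in cells where $f$ or $g$ changes sign. These cells lie in boundedly many columns, where $\bar f_m=O(h)$, and boundedly many rows, where $\bar g_n=O(k)$.

Put $e=\zeta-\tilde\zeta$, which vanishes on the axes, and $E_l=\max_{m+n\le l}|e_{m,n}|$. As long as $E_{m+n+1}\le1$ we obtain
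\[
|\square e_{m,n}|\le Chk\,E_{m+n+1}+\gamma_{m,n},\qquad \gamma:=\sum_{m,n}\gamma_{m,n}=O(h^2+k^2).
\]
Since $e_{m,n}=\sum_{i<m,\,j<n}\square e_{i,j}$, it follows that $E_l\le\gamma+\sum_{l'<l}\kappa_{l'}E_{l'}$. Here $\kappa_{l'}$ is $Chk$ times the number of cells with $i+j+1=l'$, so $\sum\kappa_{l'}\le CL_1L_2$. Induction on $l$ gives
\[
E_l\le\gamma\prod_{l'<l}(1+\kappa_{l'})\le\gamma\,e^{CL_1L_2}.
\]
For small steps this is at most $1$, which closes the induction. Thus $\zeta=\tilde\zeta+O(h^2+k^2)$.

\emph{Step 3: the error.} We have
\[
\frac{u_{m,n}}{u(x_m,y_n)}=\Bigl(\frac{1-\frac12PQ}{1-\frac12\tilde P_m\tilde Q_n}\Bigr)^2\bigl(1+O(h^2+k^2)\bigr),
\]
with $P$ and $Q$ evaluated at $x_m$ and $y_n$. Inserting \eqref{gm} and its analogue for $\tilde Q_n$ gives \eqref{log}.
\end{proof}

Theorem \ref{T5} has the following consequences.

1. The products $f\Lambda_f$ and $g\Lambda_g$ are bounded. The absolute error of every scheme \eqref{four} is therefore $O(h^2+k^2)$. This proves the quadratic convergence observed in \cite{LMW2}.

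2. Let $k$ be proportional to $h$. Consider the lattice column nearest to a zero $x_*$, at a fixed height $y$ with $g(y)Q(y)\neq0$. There the relative error is
\[
\frac{f'(x_*)Q(y)}{8\tau(x_*,y)}\,h^2\log\frac1h+O(h^2).
\]
No choice of the free parameters removes this term. Where two lines of zeroes cross, two such terms add. This agrees with the concentration of the relative error near the saddle point reported in \cite{LMW2}.

3. For positive data, $w=(f_mg_n)^{-1/2}e^{-\tilde\zeta/2}$ solves Hirota's bilinear equation $w_{10}w_{01}-w_{00}w_{11}=hk/2$ \cite{Hir}. This equation belongs to the class \eqref{four}, and Step 2 shows that all members of the class agree with it up to $O(h^2+k^2)$.

\section{Conclusions}\label{S6}

Linearizability, the infinite-dimensional group of generalized symmetries and the point symmetry group $\SLL$ are compatible with each other, and with stability and any order of accuracy. The scheme \eqref{scheme} has all of these properties and has the Liouville equation as its continuous limit. Its order of convergence is not reduced by lines of zeroes.

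If the limit is allowed to be a differential consequence of the equation, the entire group can be kept as point symmetries. The scheme can then be taken to be exact, and nine points are necessary and sufficient for this.

The Goursat problem for \eqref{L} is itself solvable by quadratures, so these results concern what a local difference equation can preserve rather than computational cost. Our estimates assume exact arithmetic and domains free of poles. We have not determined the smallest stencil on which a given order $p$ can be reached. It would be natural to try the same construction, an exact equation for cell integrals combined with an invertible invariant quadrature, for the open two-dimensional Toda chains.

\begin{thebibliography}{99}
\small
\bibitem{AS} Adler V.E., Startsev S.Ya., Discrete analogues of the Liouville equation, \emph{Theoret. and Math. Phys.} \textbf{121} (1999), 1484--1495, solv-int/9902016.
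\bibitem{BV} Bihlo A., Valiquette F., Symmetry-preserving numerical schemes, arXiv:1608.02557.
\bibitem{BMS} Bobenko A.I., Matthes D., Suris Yu.B., Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results, math/0208042.
\bibitem{Dor} Dorodnitsyn V., Applications of Lie groups to difference equations, CRC Press, Boca Raton, 2011.
\bibitem{FKV} Faddeev L.D., Kashaev R.M., Volkov A.Yu., Strongly coupled quantum discrete Liouville theory. I: Algebraic approach and duality, \emph{Comm. Math. Phys.} \textbf{219} (2001), 199--219, hep-th/0006156.
\bibitem{GLS} Gubbiotti G., Levi D., Scimiterna C., On partial differential and difference equations with symmetries depending on arbitrary functions, arXiv:1512.01967.
\bibitem{Hir} Hirota R., Discrete two-dimensional Toda molecule equation, \emph{J. Phys. Soc. Japan} \textbf{56} (1987), 4285--4288.
\bibitem{HMT} Holyhead P.A.W., McKee S., Taylor P.J., Multistep methods for solving linear Volterra integral equations of the first kind, \emph{SIAM J. Numer. Anal.} \textbf{12} (1975), 698--711.
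\bibitem{Kas} Kashaev R.M., Discrete Liouville equation and Teichm\"uller theory, arXiv:0810.4352.
\bibitem{LMW1} Levi D., Martina L., Winternitz P., Lie-point symmetries of the discrete Liouville equation, \emph{J. Phys. A} \textbf{48} (2015), 025204, arXiv:1407.4043.
\bibitem{LMW2} Levi D., Martina L., Winternitz P., Structure preserving discretizations of the Liouville equation and their numerical tests, \emph{SIGMA} \textbf{11} (2015), 080, arXiv:1504.01953.
\bibitem{LMW3} Levi D., Martina L., Winternitz P., Conformally invariant elliptic Liouville equation and its symmetry-preserving discretization, \emph{Teoret. Mat. Fiz.} \textbf{196} (2018), 419--433, arXiv:1705.00491.
\bibitem{LW} Levi D., Winternitz P., Continuous symmetries of difference equations, \emph{J. Phys. A} \textbf{39} (2006), R1--R63.
\bibitem{Liou} Liouville J., Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, \emph{J. Math. Pures Appl.} \textbf{18} (1853), 71--72.
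\bibitem{RV} Rebelo R., Valiquette F., Invariant discretization of partial differential equations admitting infinite-dimensional symmetry groups, \emph{J. Difference Equ. Appl.} \textbf{21} (2015), 285--318, arXiv:1401.4380.
\end{thebibliography}

\end{document}
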